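\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand\vp{\ensuremath{\mathsf{VP}}}
\newcommand\vnp{\ensuremath{\mathsf{VNP}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Log-concavity and largest monomials\\ in sums of products of sparse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
How large can the degree of a log-concave polynomial be if it is a sum of
$k$ products of $m$ polynomials, each with at most $t$ monomials and with
nonnegative coefficients? Suppose that $f=\sum_{e=0}^d a_eX^e$ has this form
and that $a_e^2>\tau a_{e-1}a_{e+1}$ for $0<e<d$, where $\tau>1$ is a
constant. Garc\'{\i}a-Marco, Koiran and Tavenas deduced from a theorem of
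combinatorial geometry that
$d=\mathcal O(km^{2/3}t^{2m/3}\log^{2/3}(kt))$. We give a one-page proof from
first principles, which consists in evaluating $f$ at a suitable point and
looking at the largest monomial of each factor.

The proof gives the better estimate $d=\mathcal O(kmt\sqrt{\log(kt^m)})$, and
it also covers their bound $d\leq kmt$ for $\tau=d^{2d}$. A variant, not
needed for these results, gives the optimal estimate $d=\mathcal O(kmt)$.
\end{abstract}

\section{Introduction}\label{introduction}

Let $f=\sum_{e=0}^d a_eX^e$ be a polynomial of degree $d\geq 1$ in $\R^+[X]$,
the set of polynomials with nonnegative real coefficients. When $f$ is
real-rooted, Newton's inequalities show that its coefficients form a
log-concave sequence. Conversely, a sufficient amount of log-concavity forces
the roots to be real. Given $\tau>1$, call $f$ {\em $\tau$-log-concave} if
\begin{equation}\label{logconcave}
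a_e^2>\tau\,a_{e-1}a_{e+1}\quad\text{for all } e\in\{1,\ldots,d-1\}.
\end{equation}
Hutchinson~\cite{Hutchinson} and later Kurtz~\cite{Kurtz} proved that every
$4$-log-concave polynomial is real-rooted. The case $\tau=4$ is known as the
{\em Kurtz condition}.

\medskip

Condition~(\ref{logconcave}) makes $a_1,\ldots,a_d$ positive, so $f$ has at
least $d$ monomials. Garc\'{\i}a-Marco, Koiran and Tavenas~\cite{GKT} asked
how economically such a polynomial can be assembled from sparse ones. They
considered expressions
\begin{equation}\label{sumprod}
f=\sum_{i=1}^k\prod_{j=1}^m f_{i,j},\qquad
f_{i,j}\in\R^+[X]\text{ with at most $t$ monomials}.
\end{equation}
Counting monomials gives $d\leq kt^m$. Their main theorem is the following
improvement. (If $k=t=1$, the logarithm vanishes and trivially $d\leq 1$; we
leave this case aside.)

\begin{theorem}[\cite{GKT}]\label{bound}
Fix $\tau>1$, for instance $\tau=4$. If $f$ is $\tau$-log-concave and has the
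form~$(\ref{sumprod})$ with $m\geq 2$, then
$d=\mathcal O(km^{2/3}t^{2m/3}\log^{2/3}(kt))$.
\end{theorem}

The only earlier proof that we know of is the original one. It relies on a
bound of Eisenbrand, Pach, Rothvo{\ss} and Sopher~\cite{EPRS} for convexly
independent subsets of Minkowski sums, itself obtained from an incidence
theorem of Szemer\'edi--Trotter type. A separate argument in~\cite{GKT}
handles a much stronger hypothesis.

\begin{theorem}[\cite{GKT}]\label{bound2}
If $f$ has the form~$(\ref{sumprod})$ and satisfies~$(\ref{logconcave})$ with
$\tau=d^{2d}$, then $d\leq kmt$.
\end{theorem}

We derive both theorems from one explicit inequality.

\begin{theorem}\label{main}
Let $\tau>1$. If $f$ is $\tau$-log-concave and has the
form~$(\ref{sumprod})$, then
$$d\leq kmt\,(2\lfloor w\rfloor+1),\qquad\text{where }
w:=\sqrt{2\log_\tau(kt^m)}.$$
\end{theorem}

Theorems~\ref{main} and~\ref{bound} are proved in Section~\ref{kurtzsection},
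with no appeal to outside results, and Theorem~\ref{bound2} follows in
Section~\ref{strongsection}. Section~\ref{linearsection} is a complement. It
shows that $d=\mathcal O(kmt)$ for every fixed $\tau>1$, and that this order
of magnitude is attained.

These questions come from algebraic complexity. It is shown in~\cite{GKT} that
Theorem~\ref{bound2} yields lower bounds for monotone arithmetic circuits, and
that extending it to factors with coefficients of both signs would give
$\vp\neq\vnp$.

\section{The Kurtz condition and $\tau$-log-concavity}\label{kurtzsection}

We use two observations about the numbers $a_ex^e$ for $x>0$. The first says
that log-concavity allows us to place a sharp peak at any exponent we like.

\begin{lemma}\label{peak}
Let $f$ be $\tau$-log-concave and let $l\in\{1,\ldots,d\}$. There exists $x>0$
such that
$$a_ex^e\leq\tau^{-(e-l)^2/2}\,a_lx^l\quad\text{for all } e\geq 0.$$
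\end{lemma}

\begin{proof}
Set $b_e:=\tau^{(e-l)^2/2}a_e$. For $1\leq e\leq d-1$ we have
$$\frac{b_{e-1}b_{e+1}}{b_e^2}=\tau\,\frac{a_{e-1}a_{e+1}}{a_e^2}<1,$$
so the ratios $\rho_e:=b_{e-1}/b_e$, $1\leq e\leq d$, are increasing. Choose
$x$ with $\rho_l<x<\rho_{l+1}$, where $\rho_{d+1}:=\infty$. The sequence
$(b_ex^e)_{0\leq e\leq d}$ then increases up to $e=l$ and decreases
afterwards. Hence $b_ex^e\leq b_lx^l=a_lx^l$ for all $e$. \qed
\end{proof}

The second says that, under~(\ref{sumprod}), a few exponents account for the
size of $f$ on the whole positive axis.

\begin{lemma}\label{few}
Let $f$ have the form~$(\ref{sumprod})$. There is a set $S$ of at most $kmt$
exponents such that, for every $x>0$, some $e\in S$ satisfies
$f(x)\leq kt^m\,a_ex^e$.
\end{lemma}

\begin{proof}
We may discard the products that are zero. Let $\nu_{i,j}(x)$ be the exponent
of the monomial of $f_{i,j}$ that takes the largest value at $x$, ties going
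to the higher exponent. The ratio of a higher monomial to a lower one grows
with $x$, so $\nu_{i,j}$ is nondecreasing and changes value at most $t-1$
times. Therefore $\nu_i:=\sum_j\nu_{i,j}$ takes at most $m(t-1)+1\leq mt$
values. Let $S$ consist of all the values of $\nu_1,\ldots,\nu_k$.

Given $x>0$, choose $i$ for which $\prod_jf_{i,j}(x)$ is largest. Multiplying
the largest monomials of these $m$ factors gives a monomial $cX^e$ with
$e=\nu_i(x)\in S$. We have $c\leq a_e$, because all coefficients
in~(\ref{sumprod}) are nonnegative. Each factor is at most $t$ times its
largest monomial at $x$, so
$f(x)\leq k\prod_jf_{i,j}(x)\leq kt^m\,cx^e\leq kt^m\,a_ex^e$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
Given $l\in\{1,\ldots,d\}$, take $x$ from Lemma~\ref{peak} and then $e\in S$
from Lemma~\ref{few}. We get
$$a_lx^l\;\leq\;f(x)\;\leq\;kt^m\,a_ex^e\;\leq\;
kt^m\,\tau^{-(e-l)^2/2}\,a_lx^l,$$
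whence $|e-l|\leq w$. Thus each of the integers $1,\ldots,d$ lies within
distance $w$ of $S$, and $d\leq|S|\,(2\lfloor w\rfloor+1)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{bound}]
If $t=1$, then $d\leq kt^m=k$. Let $t\geq2$. Since
$\log(kt^m)\leq m\log(kt)$, Theorem~\ref{main} gives
$d=\mathcal O(km^{3/2}t\log^{1/2}(kt))$. Finally,
$m^{3/2}t=\mathcal O(m^{2/3}t^{2m/3})$, because for $m\geq2$ the quotient
$m^{5/6}t^{1-2m/3}$ is at most $m^{5/6}2^{1-2m/3}$, which is bounded. \qed
\end{proof}

\subsection*{Comparison with earlier arguments}

The proof of Theorem~\ref{bound} in~\cite{GKT} splits each product into two
halves, expands them, and represents monomials by points of the plane. The
points $(e,\log a_e)$ are then rounded so as to fall into a union of Minkowski
sums, enlarged by two auxiliary grids, while staying in convex position. At
that stage~\cite{EPRS} applies. None of these steps is needed above.

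The closest precedent for our proof is rather the proof of
Theorem~\ref{bound2} in~\cite[Section~3]{GKT}. There each coefficient of $f$
is compared with the largest term contributing to it, and the vertices of a
Minkowski sum of polygons are counted. Lemma~\ref{few} is that comparison and
that count, expressed without geometry. Such vertex counts also appear in the
work of Hrube\v{s} and Yehudayoff~\cite{HY} on monotone computation.
In~\cite{GKT}, $\tau$ is taken so large that the loss in the comparison is
recovered between two {\em consecutive} exponents. What we add is that this is
unnecessary: for any $\tau>1$, the quadratic exponent in Lemma~\ref{peak}
recovers a loss of $kt^m$ at distance $w$.

Lemma~\ref{peak} is a quantitative form of the familiar fact that each
monomial of a log-concave polynomial is the largest one at some point; see for
example~\cite[Section~2]{FNS}. The function $\nu_{i,j}$ is the central index
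of Wiman--Valiron theory~\cite{Hayman}.

\section{The stronger log-concavity condition}\label{strongsection}

When $\tau>(kt^m)^2$ we have $w<1$, and Theorem~\ref{main} reads $d\leq kmt$.
This is all that Theorem~\ref{bound2} requires.

\begin{proof}[of Theorem~\ref{bound2}]
Suppose that $d>kmt$. Then $k$, $m$ and $t$ are at most $d-1$, so
$kt^m<d^{m+1}\leq d^d$. Thus $\tau=d^{2d}>(kt^m)^2$, and we obtain
$d\leq kmt$, a contradiction. \qed
\end{proof}

\section{An optimal bound}\label{linearsection}

The logarithm in Theorem~\ref{main} disappears if the largest monomial of each
factor is replaced by a median one. For a nonzero $g=\sum_eg_eX^e\in\R^+[X]$
and $x>0$, let $Z(g,x)$ be a random variable equal to $e$ with probability
$g_ex^e/g(x)$. This is a classical device, used by
Rosenbloom~\cite{Rosenbloom} in Wiman--Valiron theory. Let $\mu(g,x)$ be the
least integer $r$ with $\Pr[Z(g,x)\leq r]\geq1/2$. It is a median of $Z(g,x)$
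and an exponent of $g$.

\begin{theorem}\label{linear}
Let $\tau>1$ and $V:=\sum_{n\in\Z}n^2\tau^{-n^2/2}$. If $f$ is
$\tau$-log-concave and has the form~$(\ref{sumprod})$, then
$$d\leq k\,(m(t-1)+1)\,(2\lfloor 3V\rfloor+1).$$
In particular, $d\leq 9kmt$ under the Kurtz condition, and
$d\leq k(m(t-1)+1)$ if $\tau\geq64$.
\end{theorem}

\begin{proof}
Again we may assume that the products $P_i:=\prod_jf_{i,j}$ are nonzero. The
condition $\Pr[Z(g,x)\leq r]\geq1/2$ amounts to
$\sum_{e\leq r}g_ex^{e-r}\geq\sum_{e>r}g_ex^{e-r}$, and this remains true when
$x$ decreases. Hence $\mu(g,x)$ is nondecreasing in $x$, and
$\mu_i(x):=\sum_j\mu(f_{i,j},x)$ takes at most $m(t-1)+1$ values. It is
therefore enough to show that each $l\in\{1,\ldots,d\}$ lies within distance
$3V$ of a value of some $\mu_i$.

Take $x$ from Lemma~\ref{peak}. Since $f(x)\geq a_lx^l$, we have
$\E[(Z(f,x)-l)^2]\leq V$. The law of $Z(f,x)$ is a convex combination of the
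laws of the $Z(P_i,x)$, with weights $P_i(x)/f(x)$. So for some $i$ the
variable $Z:=Z(P_i,x)$ satisfies $\E[(Z-l)^2]\leq V$. This gives
$\Var Z\leq V$ and, as $Z-l$ is an integer, $\E|Z-l|\leq V$.

We can realize $Z$ as $Z_1+\cdots+Z_m$, where the $Z_j:=Z(f_{i,j},x)$ are
independent. Let $Z_j'$ be an independent copy of $Z_j$. A median minimizes
$c\mapsto\E|Z_j-c|$, and $Z_j-Z_j'$ is an integer, so
$$\E|Z_j-\mu(f_{i,j},x)|\leq\E|Z_j-Z_j'|\leq\E[(Z_j-Z_j')^2]=2\Var Z_j.$$
Summing over $j$ gives $\E|Z-\mu_i(x)|\leq2\Var Z\leq2V$, and so
$|l-\mu_i(x)|\leq3V$.

For the last assertion, note that $V<1.54$ when $\tau=4$ and that $V<0.26$
when $\tau\geq64$. \qed
\end{proof}

\begin{remark}
The degree $k(m(t-1)+1)$ is attained for every $\tau>1$ and $t\geq 2$. Put
$D:=m(t-1)+1$ and $f:=\sum_{e=1}^{kD}q^{-e^2}X^e$, where $q>0$ and
$q^2>\max(\tau,4)$. This polynomial is $\tau$-log-concave. Cut it into $k$
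blocks of $D$ consecutive monomials. Each block is a power of $X$ times a
$4$-log-concave polynomial of degree $m(t-1)$ with positive coefficients. The
latter is real-rooted by Hutchinson's theorem, so it is a product of linear
factors with positive coefficients. Grouping these factors $t-1$ at a time,
and absorbing the power of $X$ into one group, puts $f$ in the
form~(\ref{sumprod}). Thus Theorem~\ref{linear} is exact for $\tau\geq64$, and
optimal up to a constant factor for every fixed $\tau>1$.
\end{remark}

\section{Discussion}

For nonnegative factors, the degree bound under the Kurtz condition is now
linear in each of $k$, $m$ and $t$. For example, take $f=gh+X^i$, where
$g,h\in\R^+[X]$ have at most $t$ monomials. The bound
$\mathcal O(t^{4/3}\log^{2/3}t)$ was suspected in~\cite{GKT} to be far from
the truth in this case. Theorem~\ref{main} lowers it to
$\mathcal O(t\sqrt{\log t})$, and Theorem~\ref{linear} to $\mathcal O(t)$.

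Our arguments do not extend to factors with negative coefficients, which is
the case relevant to $\vp\neq\vnp$. The obstacle is the inequality $c\leq a_e$
in the proof of Lemma~\ref{few}: once cancellations are allowed, the largest
monomials of the $k$ products may leave no trace in $f$.

\end{document}
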